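\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}{Example}[section]
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\I{\mathbf{1}}
\def\P{\mathbf{P}}\def\E{\mathbf{E}}\def\R{\mathbb{R}}
\def\eps{\varepsilon}\def\BL{\mathrm{BL}}\def\Lip{\mathrm{Lip}}
\def\cD{\mathcal{D}}\def\cI{\mathcal{I}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}

\title{The optimal ergodicity rate of branching processes\\ with immigration and competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponential rate of convergence, in a weighted total variation distance, of a continuous-state branching process with immigration and competition. It is the minimum of three numbers: a variational constant of Chen--Wang type, an explicit holding rate at the lowest recurrent state, and the decay rate of the weight. Only a Lyapunov condition is assumed. The rate is positive whenever there is immigration and the process is not deterministic. This removes the other two hypotheses of a theorem of Li, Li, Wang and Zhou and answers their question about the optimal rate. We also find the optimal rate in the unweighted distance and show that the Lyapunov condition, stated for the extended generator, is necessary.
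\end{abstract}

\section{Introduction}

\textit{Continuous-state branching processes} (CB-processes) describe large populations whose members reproduce independently. They go back to Feller \cite{Fel51} and were identified by Lamperti \cite{Lam67a} as the scaling limits of Galton--Watson processes. Kawazu and Watanabe \cite{KaW71} allowed individuals to arrive from outside and obtained the \textit{CB-processes with immigration} (CBI-processes). The law of such a process is determined by a \textit{branching mechanism} and an \textit{immigration mechanism},
\begin{align*}
\Psi(\theta)&=b\theta+c\theta^2+\int_0^\infty\big(\e^{-\theta z}-1+\theta z\I_{\{z\le1\}}\big)\mu(\d z),\\
\Phi(\theta)&=\beta\theta+\int_0^\infty\big(1-\e^{-\theta z}\big)\nu(\d z).
\end{align*}
Here $b\in\R$ and $c,\beta\ge0$, and the measures $(1\wedge z^2)\mu(\d z)$ and $(1\wedge z)\nu(\d z)$ on $(0,\infty)$ are finite. Li and Ma \cite{LiM15} proved exponential ergodicity in total variation for subcritical CBI-processes under \textit{Grey's condition}, which says that $\Psi$ is eventually positive and $\int^\infty\d\theta/\Psi(\theta)<\infty$.

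Competition was brought into the model by Lambert \cite{Lam05}; see also \cite{BFF18,Par16}. It acts as a drift $-g$, where the \textit{competition mechanism} $g$ is continuous and nondecreasing with $g(0)=0$. Exponential ergodicity for nonlinear models of this kind was studied by Li and Wang \cite{LiW20} and Friesen et al.\ \cite{FJKR23}. The work closest to ours is that of Li, Li, Wang and Zhou \cite{LLWZ}. Their Theorem~1.1 gives exponential ergodicity in a weighted total variation distance under a Lyapunov condition and two further hypotheses:
\begin{itemize}
\item[(A)] $\Psi(\theta_0)>0$ and $\Phi(\theta_0)>0$ for some $\theta_0>0$;
\item[(B)] either Grey's condition holds, or the mass of $\mu\wedge(\delta_x*\mu)+\nu\wedge(\delta_x*\nu)$ is bounded away from zero for small $|x|$.
\end{itemize}
Their proof yields a lower bound for the rate, and they close by asking for the optimal rate.

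Chen et al.\ \cite{CFJW26} have since treated random environments and catastrophes. Li, Zheng and Zhou \cite{LZZ26} proved uniform ergodicity of nonlinear branching processes with superlinear drift, assuming a diffusion part or a stable-like lower bound on the L\'evy measure. Chen and Ma \cite{ChM26} treated CBI-processes without Grey's condition, assuming some regularity of $\mu$.

In this paper we dispense with (A) and (B) and identify the optimal rate for all $\Psi$, $\Phi$ and $g$.

\subsection{Main results}

We work on a filtered probability space $(\Omega,\cF,\cF_t,\P)$ with the usual hypotheses, carrying three independent $(\cF_t)$-noises. These are a Gaussian white noise $G(\d s,\d u)$ with intensity $2c\,\d s\d u$, a Poisson random measure $M(\d s,\d z,\d u)$ with intensity $\d s\mu(\d z)\d u$, and a subordinator $\eta$ with Laplace exponent $\Phi$. With $\tilde M$ denoting the compensated measure, put
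\[
\xi(\d s,\d u)=G(\d s,\d u)-b\,\d s\d u+\int_{(0,1]}z\tilde M(\d s,\d z,\d u)+\int_{(1,\infty)}zM(\d s,\d z,\d u).
\]
Below, $\int_x^y$ stands for $\int_{(x,y]}$. By \cite[Theorem~2.1]{LLWZ}, for each $x\ge0$ the equation
\begin{equation}\label{sde}
X_t=x+\int_0^t\int_0^{X_{s-}}\xi(\d s,\d u)-\int_0^tg(X_s)\d s+\eta_t
\end{equation}
has a pathwise unique solution $X=X^x$ with values in $[0,\infty]$. It is a strong Markov process without negative jumps, called the \textit{CB-process with immigration and competition} (CBIC-process). We write $\P_x$ for its law and $(P_t)_{t\ge0}$ for its semigroup. Let $\zeta_r=\inf\{t\ge0:X_t\ge r\}$. The process is \textit{conservative} if $\zeta_r\to\infty$ almost surely as $r\to\infty$, for every $x$.

We use the extended generator. A continuous function $f$ on $\R_+$ belongs to $\cD(L)$ if there is a continuous function $Lf$ such that
\[
f(X_{t\wedge\zeta_r})-\int_0^{t\wedge\zeta_r}Lf(X_s)\d s
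\]
is a martingale for every $r$ and every initial state. For $f\in C^2$ one has
\begin{equation}\label{gen}
\begin{aligned}
Lf(x)&=xAf(x)+[\beta-g(x)]f'(x)+\int_0^\infty[f(x+z)-f(x)]\nu(\d z),\\
Af(x)&=cf''(x)-bf'(x)+\int_0^\infty\big[f(x+z)-f(x)-zf'(x)\I_{\{z\le1\}}\big]\mu(\d z),
\end{aligned}
\end{equation}
and $f\in\cD(L)$, whenever the two integrals converge and are continuous in $x$ \cite[Theorem~2.2]{LLWZ}. In particular, for $e_\theta(x)=\e^{-\theta x}$,
\begin{equation}\label{exp}
Le_\theta(x)=[x\Psi(\theta)-\Phi(\theta)+\theta g(x)]e_\theta(x).
\end{equation}

\begin{condition}\label{lyap}
There are a nonnegative $V\in\cD(L)$ and constants $C_0,C_1>0$ such that $LV\le C_0-C_1V$ and $V(x)\to\infty$ as $x\to\infty$.
\end{condition}

For $V\in C^2$ this is the Lyapunov condition of \cite{LLWZ}. Optional stopping and Fatou's lemma show, as in \cite[Proposition~2.3]{LLWZ}, that under this condition the process is conservative and
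\begin{equation}\label{mom}
P_tV\le\e^{-C_1t}V+C_0/C_1.
\end{equation}

For a signed measure $\sigma$ let $\|\sigma\|=|\sigma|(\R_+)$ and $\|\sigma\|_V=\int(1+V)\,\d|\sigma|$. Throughout, $\sup\emptyset=0$ and $\e^{-\infty}=0$. The \textit{optimal rate} $\lambda_V$ is the supremum of those $\lambda>0$ for which there is a constant $K$ with
\begin{equation}\label{erg}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_V\le K\e^{-\lambda t}[2+V(x)+V(y)],\qquad t,x,y\ge0.
\end{equation}
This is the estimate obtained in \cite[Theorem~1.1]{LLWZ} for some $\lambda>0$. We now define the three numbers that determine $\lambda_V$.

\smallskip
\textit{The decay rate of the weight.} Let
\[
\kappa_V=\sup\Big\{\lambda>0:\ \sup_{t,x\ge0}\frac{P_tV(x)}{1+\e^{-\lambda t}V(x)}<\infty\Big\}.
\]
By \eqref{mom} we have $\kappa_V\ge C_1$. In particular $\kappa_V=\infty$ if $LV(x)/V(x)\to-\infty$ as $x\to\infty$.

\smallskip
\textit{The variational constant.} Let $\cI$ be the set of $f\in\cD(L)$ such that
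\[
\inf_{0\le x<y\le R}\frac{f(y)-f(x)}{y-x}>0\qquad\text{for every }R>0.
\]
Define
\begin{equation}\label{Lambda}
\Lambda=\sup\{\lambda>0:\ Lf+\lambda f\text{ is nonincreasing for some }f\in\cI\}.
\end{equation}
Thus $\Lambda\ge\inf_x[-(Lf)'(x)/f'(x)]$ for any $f\in\cI$ such that $f$ and $Lf$ are differentiable. This is the analogue of the formula of Chen and Wang \cite{ChW97} for the spectral gap of a one-dimensional diffusion.

\smallskip
\textit{The holding rate.} We say that $\Psi$ is of \textit{finite variation} if $c=0$ and $\int_0^1z\mu(\d z)<\infty$. In that case put
\[
b_0=b+\int_0^1z\mu(\d z),\qquad D(x)=\beta-b_0x-g(x),\qquad \ell=\sup\{x\ge0:D(x)\ge0\}.
\]
Otherwise $\Psi$ is of \textit{infinite variation}, and we put $\ell=0$. Condition~\ref{lyap} implies $\ell<\infty$; see Section~5. The process leaves $\ell$ at rate
\[
q_0=\begin{cases}\Phi(\infty),&\ell=0,\\ \ell\mu(0,\infty)+\nu(0,\infty),&0<\ell<\infty.\end{cases}
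\]
We set $q_0=0$ if $\ell=\infty$. The next condition is not an assumption of the rate formula; it only selects between two cases.

\begin{condition}\label{hit}
Either (i) $\ell=0$ and
\begin{equation}\label{test}
\int_1^\infty\frac{\d\theta}{\theta+|\Psi(\theta)|+\theta^2g(1/\theta)}<\infty,
\end{equation}
or (ii) $0<\ell<\infty$ and, for some $\delta\in(0,\ell)$, we have $D>0$ on $(\ell-\delta,\ell)$ and $\int_{\ell-\delta}^{\ell+\delta}\d x/|D(x)|<\infty$.
\end{condition}

Put $q=\infty$ if Condition~\ref{hit} holds, and $q=q_0$ otherwise. For instance, $q=\infty$ under Grey's condition.

\begin{theorem}\label{rate}
Under Condition~\ref{lyap},
\[
\lambda_V=\Lambda\wedge q\wedge\kappa_V.
\]
If $0<\lambda<\lambda_V$, there are a unique stationary distribution $\pi$ and a constant $C$ such that $\|P_t(x,\cdot)-\pi\|_V\le C[1+V(x)]\e^{-\lambda t}$ for all $t,x\ge0$.
\end{theorem}

\begin{theorem}\label{pos}
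Under Condition~\ref{lyap}, we have $\lambda_V>0$ if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Phi\not\equiv0$ and $(c,\mu,\nu)\ne(0,0,0)$;
\item[\rm(b)] Condition~\ref{hit} is satisfied and, in case $\ell>0$, also $D>0$ on $[0,\ell)$.
\end{itemize}
\end{theorem}

Hypotheses (A) and (B) together imply (a). Case (b) matters only for processes that are deterministic or have no immigration.

\begin{theorem}\label{conv}
Suppose that the CBIC-process is conservative and has a stationary distribution $\pi$. Then
\begin{equation}\label{tv}
\sup\big\{\lambda>0:\ \|P_t(x,\cdot)-\pi\|=O(\e^{-\lambda t})\text{ for every }x\ge0\big\}=\Lambda\wedge q.
\end{equation}
For each $C_1\in(0,\Lambda)$, Condition~\ref{lyap} holds with some $V$ and $C_0$. In particular, that condition is necessary for exponential ergodicity in total variation.
\end{theorem}

We make no claim about \eqref{erg} at the endpoint $\lambda=\lambda_V$. The function $V$ in Theorem~\ref{conv} lies in the extended domain and is not claimed to be $C^2$.

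\subsection{Stable branching CBIC-processes}

\begin{example}
Let $\Psi(\theta)=a\theta+c\theta^2-\sigma\theta^\alpha$ with $\sigma>0$ and $0<\alpha<1$. Suppose that $\Phi\not\equiv0$, that $\int_1^\infty\log z\,\nu(\d z)<\infty$, and that $\liminf_{x\to\infty}x^{\alpha-2}g(x)>\sigma\Gamma(\alpha)$. The proof of \cite[Corollary~1.5]{LLWZ} verifies Condition~\ref{lyap} for $V(x)=\log(1+x)$. Hence $\lambda_V>0$ for all $a\in\R$ and $c\ge0$. The requirement in that corollary that $a>0$ or $c>0$ can be dropped.
\end{example}

\begin{example}
Let $\Psi(\theta)=\theta^\alpha$ with $1<\alpha\le2$, and let $\Phi(\theta)=\theta$, $g(x)=x^2$ and $V(x)=x$. The lower bound found in \cite[Example~5.1]{LLWZ} is $2\e^{-96}/25$. Here $q=\kappa_V=\infty$, so $\lambda_V=\Lambda$. For $f(x)=x+5(1-\e^{-x})$, formula \eqref{exp} gives $Lf(x)=1-x^2-5(x^2+x-1)\e^{-x}$. Expanding $\e^x$ and dropping the positive terms of degree four and higher, we obtain
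\[
-\e^x\Big(Lf+\frac53f\Big)'(x)=\Big(2x-\frac53\Big)\e^x+\frac53+5x-5x^2\ge x\Big(\frac{16}3-\frac{23}6x+\frac{13}{18}x^2\Big)\ge0.
\]
Therefore $\lambda_V\ge5/3$ for every $\alpha\in(1,2]$.
\end{example}

\subsection{More examples}

\begin{example}
Let $c=0$, $\mu=\sum_{n\ge1}2^n\delta_{2^{-n}}$, $\Phi(\theta)=\theta$ and $g(x)=x^2$. Then $\Psi(\theta)$ is of order $\theta\log\theta$ at infinity, and $\mu\wedge(\delta_x*\mu)=0$ for irrational $x$. So (B) fails. Theorem~\ref{pos} gives $\lambda_V>0$ for $V(x)=x$ and every $b\in\R$.
\end{example}

\begin{example}
Let $\Psi$ and $\Phi$ be any mechanisms with $\int_1^\infty\log z\,(\mu+\nu)(\d z)<\infty$. Take
\[
g(x)=\gamma(\e^x-1)-\Psi(1)x,\qquad\text{where }\gamma>0\text{ and }\gamma\ge\Psi(1).
\]
For $V(x)=\log(1+x)$ we have $LV/V\to-\infty$, so $\kappa_V=\infty$. By \eqref{exp}, $Le_1=\gamma-[\gamma+\Phi(1)]e_1$. The choice $f=1-e_1$ shows that $\Lambda\ge\gamma+\Phi(1)$. Testing \eqref{erg} on $e_1$ shows that $\lambda_V\le\gamma+\Phi(1)$. Hence
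\[
\lambda_V=[\gamma+\Phi(1)]\wedge q.
\]
For instance, let $\Phi(\theta)=1-\e^{-\theta}$, and let $\Psi\equiv0$ or $\Psi(\theta)=\theta\log\theta$. Then $q=1$. The optimal rate is $\gamma+1-\e^{-1}$ for $\gamma\le\e^{-1}$, and it stays equal to $1$ for all larger $\gamma$.
\end{example}

\subsection{The approach of comparison and smoothing}

For stochastically ordered processes that return to zero, Lund, Meyn and Tweedie \cite{LMT96} derived total variation rates from the hitting time of zero; see also Sarantsev \cite{Sar16}. A CBIC-process may never reach its lowest state. Monotonicity then gives contraction at any rate below $\Lambda$, but only for Lipschitz test functions. Related Wasserstein estimates for monotone jump-diffusions were obtained by Cloez \cite{Clo12}.

Our task is to pass to total variation without losing in the exponent. We use an inequality between a strong and a weak norm, in the manner of Doeblin and Fortet \cite{DoF37}. On a compact subset of $(\ell,\infty)$, a bounded test function equals $Lu$ up to a controlled remainder, where $u$ is Lipschitz. It then remains to bound $P_tLu$ by the Lipschitz norm of $u$.

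In the finite variation case this bound follows from monotonicity. In the infinite variation case we use the linearity of the branching rate, which underlies Lamperti's time change \cite{Lam67b}: shifting the path by $\delta$ amounts to speeding up its clock by the factor $1+\delta/X_s$. Neither argument needs any regularity of the L\'evy measures. That singular jumps can produce convergence in total variation is known for smooth stochastic equations from Kulik \cite{Kul09}. The positivity of $\Lambda$ comes from the order-swapping argument, for which see Butkovsky and Scheutzow \cite{BuS20}.

Section~2 contains a comparison estimate and the analysis of the state $\ell$. Section~3 treats the constant $\Lambda$, and Section~4 the smoothing estimates. The theorems are proved in Section~5.

\section{Comparison and passage times of CBIC-processes}

In Sections~2--4 the process is assumed conservative, and $\ell<\infty$ is assumed wherever $\ell$ appears. The letter $C$ denotes a finite constant that may change from line to line. We write $\|u\|_\BL=\|u\|_\infty+\Lip(u)$ for functions on $\R_+$, and $\tau_a=\inf\{t\ge0:X_t=a\}$.

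\begin{lemma}\label{comp}
Let $S\le1$ be a stopping time and let $x,y,p\ge0$. Suppose that a nonnegative adapted c\`adl\`ag process $Y$ satisfies
\[
Y_t=y+\int_0^t\int_0^{Y_{s-}}\xi(\d s,\d u)-\int_0^tg(Y_s)\d s+\eta_t-pt+B_t,\qquad t\le S,
\]
where $B$ is nondecreasing and $B_0=0$. Then $\E[1\wedge(X^x_S-Y_S)^+]\le C[(x-y)^++p]$, where $C$ depends only on $\Psi$.
\end{lemma}

\begin{proof}
We use the Yamada--Watanabe approximation, as in \cite{DaL12}. Choose smooth functions $\chi_n:\R_+\to[0,1]$ that vanish near zero and satisfy $0\le z\chi_n'(z)\le1/n$ and $\chi_n\to1$ on $(0,\infty)$. Then
\[
\varphi_n(z):=\int_0^{z^+}\chi_n(v)\e^{-v}\d v\longrightarrow\varphi(z):=1-\e^{-z^+}.
\]
For $z>0$ we have $0\le\varphi_n'(z)\le\e^{-z}$ and $\varphi_n''(z)\le1/(nz)$. Hence
\[
zA\varphi_n(z)\le C/n+[\,|b|+\mu(1,\infty)]z\e^{-z}\le C/n+C\varphi(z).
\]
Apply It\^o's formula to $\varphi_n(Z)$, where $Z=X^x-Y$. The jumps of $Z$ due to $\xi$ have the sign of $Z_{s-}$, so they contribute nothing when $Z_{s-}\le0$. The contributions of $g$ and $B$ are nonpositive. After localizing and letting $n\to\infty$, we get
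\[
\E\varphi(Z_{t\wedge S})\le(x-y)^++pt+C\int_0^t\E\varphi(Z_{s\wedge S})\d s.
\]
Gronwall's inequality finishes the proof.
\end{proof}

Taking $Y=X^y$ and iterating in time, we see that $X^x\le X^y$ when $x\le y$. So $P_t$ preserves nondecreasing functions, and $P_t(0,\cdot)$ is stochastically nondecreasing in $t$. We also obtain
\begin{equation}\label{BL}
\|P_tu\|_\BL\le C\|u\|_\BL,\qquad 0\le t\le1.
\end{equation}
In particular every $P_t$ preserves bounded continuous functions.

In the finite variation case, $X_t-X_0-\int_0^tD(X_s)\d s$ is a nondecreasing pure jump process. Moreover $D(x)+b_0x$ is nonincreasing, so forward solutions of $\dot x=D(x)$ are unique. If $D(y)\ge0$, then $-D(x)\le|b_0|(y-x)$ for $x<y$, and Gronwall's inequality gives
\begin{equation}\label{inv}
(y-X_t)^+\le\e^{|b_0|t}(y-X_0)^+.
\end{equation}
Consequently, in both variation cases, the process never leaves $[\ell,\infty)$ once it is there.

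We call $\ell$ \textit{accessible} if $\P_x(\tau_\ell<\infty)>0$ for some $x>\ell$.

\begin{lemma}\label{down}
{\rm(i)} If $x>a>\ell$, then $\P_x(\tau_a<\infty)>0$. Moreover $\E_x\e^{-\tau_a}\to1$ as $x-a\downarrow0$, uniformly for $a,x$ in a compact subset of $(\ell,\infty)$.

{\rm(ii)} If $\ell$ is accessible, then $\E_y\e^{-\tau_\ell}\to1$ as $y\downarrow\ell$.
\end{lemma}

\begin{proof}
(i) Let $\ell<a_0\le a<x\le R$. As $\theta\to\infty$, the function $\theta^{-1}Le_\theta/e_\theta$ converges uniformly on $[a_0,R+1]$. By \eqref{exp}, its limit is $-D>0$ in the finite variation case and $+\infty$ otherwise. So $Le_\theta\ge e_\theta$ on that interval for all large $\theta$. Stopping $\e^{-t}e_\theta(X_t)$ at $\tau_a\wedge\zeta_{R+1}$ gives
\[
\E_x\e^{-\tau_a}\ge\e^{-\theta(x-a)}-\e^{-\theta(R+1-a)}.
\]
The right side is positive and is at least $\e^{-\theta(x-a)}-\e^{-\theta}$. Both claims follow.

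(ii) Fix $x>\ell$ with $\E_x\e^{-\tau_\ell}>0$. For $\ell<y<x$ we have $\E_x\e^{-\tau_\ell}=\E_x\e^{-\tau_y}\,\E_y\e^{-\tau_\ell}$. The process is quasi-left-continuous, so $\tau_y\uparrow\tau_\ell$ under $\P_x$ as $y\downarrow\ell$. This gives the claim.
\end{proof}

\begin{lemma}\label{acc}
Suppose that $q_0<\infty$. If $\ell>0$, then $\ell$ is accessible if and only if $\int_{\ell+}\d x/|D(x)|<\infty$. If $\ell=0$, it is accessible if and only if \eqref{test} holds.
\end{lemma}

\begin{proof}
If $\ell>0$, then $\mu$ and $\nu$ are finite and $X$ solves $\dot x=D(x)$ between isolated upward jumps. This proves the first claim.

Now let $\ell=0$, so that $\beta=0$ and $\Phi\le q_0$. Put
\[
\Psi_1(\theta)=\theta+c\theta^2+\int_0^1(\e^{-\theta z}-1+\theta z)\mu(\d z),\qquad a_n=2^{-n}\Psi_1(2^n)+2^ng(2^{-n}).
\]
The function $\Psi_1$ is increasing and satisfies $\Psi_1(2\theta)\le4\Psi_1(\theta)$. Also $|\Psi(\theta)-\Psi_1(\theta)|\le C\theta$ for $\theta\ge1$. Splitting the integral into dyadic pieces shows that \eqref{test} is equivalent to $\sum_{n\ge1}1/a_n<\infty$.

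Suppose that the series converges, and let $u_n=(1-e_{2^n})/a_n$. By \eqref{exp},
\[
Lu_n(x)\le a_n^{-1}\Big\{C-[x\Psi_1(2^n)+2^ng(x)]\e^{-2^nx}\Big\}\le C/a_n-\e^{-2}\I_{[2^{-n},2^{1-n}]}(x).
\]
Choose $m$ with $C\sum_{n\ge m}1/a_n\le\e^{-2}/2$. Let $u=\sum_{n\ge m}u_n$, and let $S$ be the exit time from $(0,2^{-m})$. Summing Dynkin's formulas, we get
\[
\E_xu(X_{t\wedge S})+\tfrac12\e^{-2}\E_x(t\wedge S)\le u(x),\qquad 0<x<2^{-m}.
\]
Hence $S<\infty$ and $\P_x(X_S>0)\le u(x)/u(2^{-m})<1$. So zero is accessible.

Suppose that the series diverges. Take a smooth nonincreasing $\phi$ with $\phi=1$ on $[0,1/2]$ and $\phi=0$ on $[1,\infty)$, and let $\phi_n(x)=\phi(2^nx)$. Outside $(2^{-n-1},2^{-n})$ we have $L\phi_n\le0$. On that interval, \eqref{gen} gives
\[
L\phi_n\le C\Big[1+c2^n+2^{-n}\int_0^1(2^nz\wedge4^nz^2)\mu(\d z)+2^ng(2^{-n})\Big]\le Ca_n.
\]
Thus $v_N=\sum_{n=1}^N\phi_n/a_n$ satisfies $Lv_N\le C$ uniformly in $N$. Therefore $v_N(0)\P_x(\tau_0\le t)\le v_N(x)+Ct$. For $x>0$ the right side is bounded in $N$, while $v_N(0)\to\infty$. So zero is not accessible.
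\end{proof}

The following proposition contains all that the rate formula needs to know about $q$.

\begin{proposition}\label{bottom}
{\rm(i)} If $\ell$ is not accessible, then $\P_\ell(X_t=\ell)=\e^{-qt}$ for $t>0$.

{\rm(ii)} If $\ell>0$, then $\lim_{y\uparrow\ell}\P_y(X_t<\ell)\le\e^{-qt}$ for $t>0$.

{\rm(iii)} If $q<\infty$, there is $y\ge0$ with $\|P_t(y,\cdot)-P_t(\ell,\cdot)\|\ge\e^{-qt}$ for all $t>0$.
\end{proposition}

\begin{proof}
(i) The process cannot return to $\ell$. So $X_t=\ell$ means that it has stayed at $\ell$ throughout $[0,t]$, which has probability $\e^{-q_0t}$ by \eqref{sde}. If $q_0<\infty$, then Condition~\ref{hit} fails by Lemma~\ref{acc}. Hence $q=q_0$ in any case.

(ii) Under Condition~\ref{hit}, the process started at $y$ near $\ell$ enters $[\ell,\infty)$ no later than $\int_y^\ell\d x/D(x)$. So the limit is zero. In general let $\delta=\e^{|b_0|t}(\ell-y)$, which we may assume is less than $\ell$. By \eqref{inv}, $X\ge\ell-\delta$ on $[0,t]$, and any jump larger than $\delta$ takes the process above $\ell$. Hence
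\[
\P_y(X_t<\ell)\le\exp\{-t[(\ell-\delta)\mu(\delta,\infty)+\nu(\delta,\infty)]\}\longrightarrow\e^{-q_0t}.
\]

(iii) Here $q=q_0<\infty$ and Condition~\ref{hit} fails. If $\ell$ is not accessible, take any $y>\ell$ and use (i). Otherwise Lemma~\ref{acc} shows that $\ell>0$ and that Condition~\ref{hit}(ii) fails on the left of $\ell$. A solution of $\dot x=D(x)$ from $y<\ell$ can reach $\ell$ only if $D>0$ on $[y,\ell)$ and $\int_y^\ell\d x/D(x)<\infty$. So it never does. Thus $X^y$ stays below $\ell$ until its first jump, which occurs at rate at most $q_0$. We get $\P_y(X_t<\ell)\ge\e^{-qt}$, whereas $\P_\ell(X_t<\ell)=0$.
\end{proof}

\section{The variational constant}

In this section $\pi$ is a stationary distribution, and we write $\sigma_t^x=P_t(x,\cdot)-\pi$.

\begin{lemma}\label{weak}
Let $\lambda>0$ and $f\in\cI$ be such that $f(0)=0$ and $Lf+\lambda f$ is nonincreasing. Then $\pi(f)<\infty$ and
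\begin{equation}\label{contr}
P_tf\le\e^{-\lambda t}f+C(1-\e^{-\lambda t}),\qquad \E|f(X^y_t)-f(X^x_t)|\le\e^{-\lambda t}|f(y)-f(x)|.
\end{equation}
If $u$ is Lipschitz and constant on $[R,\infty)$, then
\begin{align}
|P_tu(y)-P_tu(x)|&\le C_R\Lip(u)\e^{-\lambda t}|f(y)-f(x)|,\label{weak1}\\
|\sigma^x_t(u)|&\le C_R\Lip(u)\e^{-\lambda t}[f(x)+\pi(f)].\label{weak2}
\end{align}
In particular, $\pi$ is the only stationary distribution, and it is carried by $[\ell,\infty)$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{contr} follows from $Lf\le|Lf(0)|-\lambda f$. It gives
\[
\pi(f\wedge n)=\pi P_t(f\wedge n)\le\pi\big((\e^{-\lambda t}f+C)\wedge n\big).
\]
Letting $t\to\infty$ and then $n\to\infty$, we get $\pi(f)\le C$.

For $x\le y$, the process $\e^{\lambda t}[f(X_t^y)-f(X_t^x)]$ is a nonnegative local supermartingale. This proves the second inequality in \eqref{contr}. Since $f\in\cI$, we have $|u(y)-u(x)|\le C_R\Lip(u)|f(y)-f(x)|$ for all $x,y$, and \eqref{weak1} follows. Integration against $\pi(\d y)$ yields \eqref{weak2}. Thus $P_t(x,\cdot)\to\pi$ weakly for every $x$, which gives the last assertions.
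\end{proof}

\begin{proposition}\label{var}
Let $f_0(x)=1-\e^{-x}$ and $\lambda_0>0$. If $\sigma_t^x(f_0)=O(\e^{-\lambda_0t})$ for every $x\ge0$, then $\Lambda\ge\lambda_0$.
\end{proposition}

\begin{proof}
Fix $0<\lambda<\lambda_0$, and put
\[
\bar f=f_0-\pi(f_0),\qquad F(x)=\int_0^\infty\e^{\lambda t}P_t\bar f(x)\d t.
\]
The integrand is nondecreasing in $x$. So the integral converges locally uniformly, and $F$ is continuous and nondecreasing. Since $P_t\bar f\ge P_t\bar f(0)\ge-C\e^{-\lambda_0t}$, Tonelli's theorem gives
\[
\e^{\lambda s}P_sF=F-\int_0^s\e^{\lambda t}P_t\bar f\,\d t.
\]
Hence $\e^{\lambda s}F(X_s)+\int_0^s\e^{\lambda t}\bar f(X_t)\d t$ is a martingale. Integration by parts shows that $F\in\cD(L)$ and $LF+\lambda F=-\bar f$.

We now perturb $F$ into $\cI$. Let $\phi_n$ be smooth and nondecreasing, with $\phi_n'>0$ on $[0,n]$ and $\phi_n'=0$ on $[n+1,\infty)$. The function $\psi_n=L\phi_n+\lambda\phi_n$ is constant on $[n+1,\infty)$, and it is the sum of a Lipschitz function and $-g\phi_n'$. For $x<y$, monotonicity of $g$ gives
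\[
-g(y)\phi_n'(y)+g(x)\phi_n'(x)\le g(x)[\phi_n'(x)-\phi_n'(y)].
\]
So there is $K_n\ge0$ with $\psi_n(y)-\psi_n(x)\le K_n[f_0(y)-f_0(x)]$ for all $x<y$. Choose $\eps_n>0$ with
\[
\sum_n\eps_n\big(K_n+\|\phi_n\|_\infty+\|L\phi_n\|_\infty\big)\le1.
\]
Then $f=F+\sum_n\eps_n\phi_n$ belongs to $\cI$, and $Lf+\lambda f$ is nonincreasing. Thus $\Lambda\ge\lambda$.
\end{proof}

\begin{proposition}\label{mkV}
If $0<C_1<\Lambda$, then Condition~\ref{lyap} holds with this $C_1$.
\end{proposition}

\begin{proof}
Take $f$ as in Lemma~\ref{weak} with $\lambda=C_1$. If $f$ is unbounded, let $V=f$.

Otherwise normalize $f(\infty)=1$. Then $\pi(f)<1$, and \eqref{contr} gives $P_tf\le\pi(f)+\e^{-C_1t}$. Choose $t_0$ and $R$ with $\pi(f)+\e^{-C_1t_0}<f(R)$. Then $\sup_x\P_x(X_{t_0}>R)<1$, so $m(x)=\E_x\tau_R$ is bounded on $[R,\infty)$. For $x\ge a\ge R$ we have $\E_x\tau_a=m(x)-m(a)$. Hence $\sup_{x\ge a}\E_x\tau_a\to0$ as $a\to\infty$. By the strong Markov property and comparison,
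\[
\eps(n):=\sup_{x\ge0}\P_x(X_t\ge n\text{ for some }t\in[1,2])\le\sup_{x\ge a}\E_x\tau_a+\P_a(\zeta_n\le2).
\]
It follows that $\eps(n)\to0$.

Choose $n_k\ge k$ with $\eps(n_k)\le2^{-k}$ and $\P_k(\zeta_{n_k}\le2)\le2^{-k}$, and let $h_k(x)=1\wedge(x-n_k)^+$. The function
\[
p_k(t)=\sup_xP_th_k(x)=\lim_{x\to\infty}P_th_k(x)
\]
is nonincreasing in $t$, and $A_k:=\int_0^1p_k(t)\d t>0$. The strong Markov property, applied at the first visit to $[n_k,\infty)$ from time $1$ on, gives $p_k(2)\le\int_1^2p_k(t)\d t\le2^{-k}A_k$. Put
\[
V_k=A_k^{-1}\int_0^2\e^{C_1t}P_th_k\,\d t.
\]
This function is bounded, continuous and nondecreasing, with $V_k(\infty)\ge1$. The strong Markov property at $\zeta_{n_k}$ gives $V_k\le2^{1-k}\e^{2C_1}$ on $[0,k]$. Finally $V_k\in\cD(L)$ and
\[
LV_k+C_1V_k=A_k^{-1}\big(\e^{2C_1}P_2h_k-h_k\big)\le2^{-k}\e^{2C_1},
\]
the left side being nonnegative on $[0,k]$. So $V=\sum_{k\ge1}V_k$ and $\sum_{k\ge1}LV_k$ converge locally uniformly. By monotone convergence the martingale property passes to the sum. Thus $V\in\cD(L)$, $LV\le\e^{2C_1}-C_1V$ and $V(\infty)=\infty$.
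\end{proof}

\section{The smoothing estimates}

We start with the infinite variation case. In the presence of a diffusion part or of stable-like jumps, a statement like the next one is proved by coupling in \cite{LZZ26}.

\begin{lemma}\label{iv}
If $\Psi$ is of infinite variation, then $x\mapsto P_1(x,\cdot)$ is continuous on $(0,\infty)$ in total variation.
\end{lemma}

\begin{proof}
Fix $x_0>0$ and $\eps>0$. Let $I=(x_0/2,2x_0)$ and $R=3x_0$, and let $S_I$ be the exit time from $I$. We consider initial states with $|x-x_0|\le x_0/4$, and all constants below are uniform over these. Dynkin's formula for a smooth cutoff function gives $\P_x(S_I\le t)\le Ct$. Fix $t\in(0,1]$ so that this probability is at most $\eps$. Put
\[
S=S_I\wedge\inf\Big\{s\ge0:\int_0^s\frac{\d v}{X_v}\ge\frac t{2x_0}\Big\},\qquad H=\frac{2x_0}t\int_0^S\frac{\d v}{X_v}.
\]
Then $S\le t$, $0\le H\le1$ and $\P_x(H\ne1)\le\eps$.

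\textit{Step 1.} We show that, for smooth nondecreasing $u$ that is eventually constant,
\begin{equation}\label{ibp}
\E_x[H\,Lu(X_t)]\ge-C\|u\|_\BL.
\end{equation}
For $\delta\in(0,1)$ set
\[
k_s=1+\frac{\delta}{X_{s-}}\I_{\{0<s\le S\}},\qquad\rho(s)=\int_0^s\frac{\d v}{k_v},\qquad S'=\rho(S).
\]
Then $S'\le S$, and $S'$ is a stopping time of the filtration $\cF'_r=\cF_{\rho^{-1}(r)}$.

The map $(s,v)\mapsto(\rho(s),k_sv)$ is predictable and preserves Lebesgue measure on $(0,\infty)^2$. Let $G'$ and $M'$ be the images of $G$ and $M$ under it, and let $\xi'$ be the corresponding noise. Using independent uniform marks, retain a jump of $\eta$ at time $s$ with probability $1/k_s$ and move it to time $\rho(s)$. Let $\eta'_r$ be $\beta r$ plus the sum of the retained jumps up to time $r$.

Relative to $(\cF'_r)$, the covariance measure of $G'$ and the compensators of $M'$ and of the jumps of $\eta'$ are deterministic and equal to the original ones. Moreover $M'$ and $\eta'$ have no common jump times. By the martingale characterization of these noises \cite[Section~II.6]{IkW89}, $(\xi',\eta')$ is an $(\cF'_r)$-noise with the same law as $(\xi,\eta)$. Let $X'$ solve \eqref{sde} with this noise and initial state $x$.

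Put $Y_r=X_{\rho^{-1}(r)}+\delta$. For $0<s\le S$ we have $k_sX_{s-}=X_{s-}+\delta$ and
\[
k_sg(X_{s-})\le g(X_{s-}+\delta)+p,\qquad p=2\delta g(2x_0)/x_0.
\]
Also $\eta_{\rho^{-1}(r)}-\eta'_r$ is nondecreasing. Hence, up to time $S'$, the process $Y$ satisfies the equation of Lemma~\ref{comp} with noise $(\xi',\eta')$, with $y=x+\delta$ and with this $p$. Since $Y_{S'}=X_S+\delta$, we obtain
\[
\E[1\wedge(X'_{S'}-X_S)^+]\le C\delta.
\]
The functions $P_su$ are nondecreasing and satisfy \eqref{BL}. By the strong Markov property of $X$ and of $X'$,
\[
\E[P_{t-S}u(X_S)]=P_tu(x)=\E[P_{t-S'}u(X'_{S'})]\le\E[P_{t-S'}u(X_S)]+C\delta\|u\|_\BL.
\]
Therefore
\[
\E\int_{t-S}^{t-S'}P_sLu(X_S)\d s\ge-C\delta\|u\|_\BL,\qquad\text{where }S-S'=\int_0^S\frac{\delta\,\d v}{X_v+\delta}.
\]
The function $Lu$ is bounded and continuous, so $s\mapsto P_sLu(y)$ is bounded and right-continuous. Divide by $\delta$ and let $\delta\downarrow0$. By dominated convergence, $\E[H\,P_{t-S}Lu(X_S)]\ge-C\|u\|_\BL$. Since $H$ is $\cF_S$-measurable, this is \eqref{ibp}.

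Now fix a smooth, nondecreasing, eventually constant $\phi$ with $\phi'=1$ on $[0,R]$. If $u$ is smooth and vanishes on $[R,\infty)$, we may apply \eqref{ibp} to $\Lip(u)\phi\pm u$. This yields
\begin{equation}\label{ibp2}
|\E_x[H\,Lu(X_t)]|\le C\Lip(u).
\end{equation}

\textit{Step 2.} We use the scale function $W$ of $\Psi$. It is continuous and increasing on $\R_+$ and satisfies $\int_0^\infty\e^{-\theta z}W(z)\d z=1/\Psi(\theta)$ for large $\theta$. In the infinite variation case, $W(0)=0$ and $W\in C^1(0,\infty)$; see \cite[Lemmas~2.4 and~3.1]{KKR12}. Thus $w=W'\I_{(0,R)}$ belongs to $L^1(\R)$.

For $h\in C_c^\infty(0,R)$ put
\[
u(y)=\int_0^\infty h(y+z)W(z)\d z,\qquad y\in\R.
\]
This function is smooth and vanishes on $[R,\infty)$. It and its derivatives grow at most exponentially at $-\infty$. For large $\theta$,
\[
\int_\R\e^{\theta y}Au(y)\d y=\Psi(\theta)\int_\R\e^{\theta y}u(y)\d y=\int_\R\e^{\theta y}h(y)\d y.
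\]
So $Au=h$. On $\R_+$ we have $u'(y)=-\int h(y+z)w(z)\d z$ and, by \eqref{gen}, $|Lu(y)-yh(y)|\le C\Lip(u)$. Hence \eqref{ibp2} gives
\begin{equation}\label{ibp3}
|\E_x[HX_th(X_t)]|\le C\sup_{y\ge0}\Big|\int_\R h(y+z)w(z)\d z\Big|.
\end{equation}

\textit{Step 3.} Let $\varphi\in C_c^\infty(I)$ with $|\varphi|\le1$, and put $h(y)=\varphi(y)/y$. Let $j_r$ be a smooth even probability density supported in $[-r,r]$, where $r<x_0/4$. Put $\varphi_r(y)=y\,(h*j_r)(y)$. Then $|\varphi_r|\le6$ and $\|\varphi_r\|_\BL\le C_r$, uniformly in $\varphi$. Applying \eqref{ibp3} to $h-h*j_r$, we get
\[
|\E_x[H(\varphi-\varphi_r)(X_t)]|\le C\|w-w*j_r\|_{L^1}.
\]
Fix $r$ so that the right side is at most $\eps$. Then $|P_t(\varphi-\varphi_r)(x)|\le8\eps$. Now use \eqref{BL} for $\varphi_r$, take the supremum over $\varphi$, and recall that $P_t(x,I^c)\le\eps$. We obtain
\[
\|P_1(x,\cdot)-P_1(x_0,\cdot)\|\le\|P_t(x,\cdot)-P_t(x_0,\cdot)\|\le18\eps+C_r|x-x_0|.
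\]
As $\eps$ was arbitrary, the lemma follows.
\end{proof}

In the finite variation case the transition probabilities may have moving atoms, and Lemma~\ref{iv} can fail. The next estimate holds in both cases. Let $\pi$, $f$ and $\lambda$ be as in Lemma~\ref{weak}, and put
\begin{equation}\label{good}
\cG=\{\ell\}\cup\{a>\ell:\ f\text{ has a finite derivative at }a\}.
\end{equation}
Since $f$ is monotone, $\cG$ is dense in $[\ell,\infty)$.

\begin{proposition}\label{smooth}
Let $a\in\cG$ and $\eps>0$. Let $\chi:\R_+\to[0,1]$ be Lipschitz with compact support in $(\ell,\infty)$. Then there is a constant $C$ such that
\[
\|(\chi\sigma_t^a)P_1\|\le\eps\|\sigma_t^a\|+C\e^{-\lambda t},\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
Suppose first that $\Psi$ is of infinite variation. By Lemma~\ref{iv}, $\chi$ is a finite sum of nonnegative Lipschitz functions $\chi_i$ with the following property. For some point $y_i$, we have $\|P_1(y,\cdot)-P_1(y_i,\cdot)\|\le\eps$ on the support of $\chi_i$. Then
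\[
\|(\chi\sigma_t^a)P_1\|\le\eps\|\sigma_t^a\|+\sum_i|\sigma_t^a(\chi_i)|,
\]
and \eqref{weak2} applies.

Now let $\Psi$ be of finite variation, and choose $R$ so that $\chi$ is supported in $(\ell,R)$. For $v\in C_c^\infty(\ell,R)$ with $|v|\le1$, put $u(x)=-\int_x^\infty v(y)\d y$. Then
\[
Lu=Dv+Jv,\qquad Jv(x)=\int_0^Rv(x+z)\big[x\mu(z,\infty)+\nu(z,\infty)\big]\d z.
\]
Since $\pi(Lu)=0$, we have
\begin{equation}\label{flux}
\sigma_t^a(Dv)=P_tLu(a)-\sigma_t^a(Jv).
\end{equation}
We bound the two terms uniformly in $v$. By \eqref{weak1},
\[
|P_tLu(a)|=\lim_{s\downarrow0}\frac1s\big|\E_a[P_tu(X_s)-P_tu(a)]\big|\le C_R\e^{-\lambda t}\limsup_{s\downarrow0}\frac1s\E_a|f(X_s)-f(a)|.
\]
By \eqref{contr},
\[
\E_a|f(X_s)-f(a)|=P_sf(a)-f(a)+2\E_a[f(a)-f(X_s)]^+\le Cs+2\E_a[f(a)-f(X_s)]^+.
\]
The last term vanishes if $a=\ell$. If $a>\ell$, it is $O(s)$, because $X_s\ge a-s\max_{[0,a]}|D|$ and $f$ is differentiable at $a$. Hence $|P_tLu(a)|\le C\e^{-\lambda t}$.

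The tails of $\mu$ and $\nu$ are integrable on $(0,R)$. By continuity of translations in $L^1$, the functions $Jv$ are uniformly bounded and equicontinuous. They also vanish on $[R,\infty)$. For any $\eps'>0$, this family therefore has a finite $\eps'$-net, in the uniform norm, of Lipschitz functions vanishing on $[R,\infty)$. So \eqref{weak2} gives $|\sigma_t^a(Jv)|\le\eps'\|\sigma_t^a\|+C\e^{-\lambda t}$.

Taking the supremum over $v$ in \eqref{flux}, we obtain
\[
\int_{(\ell,R)}|D|\,\d|\sigma_t^a|\le\eps'\|\sigma_t^a\|+C\e^{-\lambda t}.
\]
Since $|D|$ is bounded away from zero on the support of $\chi$, the result follows.
\end{proof}

\section{The exponential ergodicity}

We first note two consequences of Condition~\ref{lyap}. If $D(y)\ge0$, then \eqref{inv} and \eqref{mom} give $\inf_{x\ge y}V(x)\le C_0/C_1$. Hence $\ell<\infty$. Next, the laws $P_t(0,\cdot)$ are stochastically nondecreasing and tight. Their weak limit $\pi$ is stationary, since $P_t$ preserves bounded continuous functions, and it satisfies $\pi(V)\le C_0/C_1$.

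We keep the notation $\sigma_t^x=P_t(x,\cdot)-\pi$ and write $U=1+V$. Note that $\|\sigma_t^x\|$ is nonincreasing in $t$.

\begin{proposition}\label{lower}
Suppose that Condition~\ref{lyap} holds and $0<\lambda<\Lambda\wedge q\wedge\kappa_V$. Then $\|\sigma_t^x\|_V\le CU(x)\e^{-\lambda t}$ for all $t,x\ge0$.
\end{proposition}

\begin{proof}
Fix $\lambda_1$ with $\lambda<\lambda_1<\Lambda\wedge q\wedge\kappa_V$. Take $f$ as in Lemma~\ref{weak} for the rate $\lambda_1$, and define $\cG$ by \eqref{good}. There is $K_1$ such that $P_sU\le K_1(1+\e^{-\lambda_1s}U)$ for all $s$. So, for any signed measure $\sigma$,
\begin{equation}\label{drift}
\|\sigma P_s\|_V\le K_1\|\sigma\|+K_1\e^{-\lambda_1s}\|\sigma\|_V\le2K_1\|\sigma\|_V.
\end{equation}
Fix $s_0>0$ with $K_1\e^{-\lambda_1s_0}\le\frac12\e^{-\lambda s_0}$. For $t\ge s_0$ apply the first inequality in \eqref{drift} to $\sigma^x_{t-s_0}$ with $s=s_0$, and for $t<s_0$ apply the second to $\sigma_0^x$. Taking suprema gives
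\begin{equation}\label{weight}
\sup_{t\le N}\e^{\lambda t}\|\sigma_t^x\|_V\le C_*\Big[U(x)+\sup_{t\le N}\e^{\lambda t}\|\sigma_t^x\|\Big],
\end{equation}
where $C_*$ does not depend on $x$ or $N$. It therefore suffices to prove
\begin{equation}\label{goal}
\|\sigma_t^x\|\le CU(x)\e^{-\lambda t}.
\end{equation}

We shall use the following alternative, which comes from Lemma~\ref{down}(ii), Proposition~\ref{bottom}(i) and comparison. Given $T,\eps>0$, there is $\delta>0$ such that at least one of these holds:
\begin{align}
\P_y(\tau_\ell>1)&\le\eps&&\text{for all }y\in[\ell,\ell+\delta];\label{alt1}\\
\P_x(X_T\le\ell+\delta)&\le\e^{-qT}+\eps&&\text{for all }x\ge\ell.\label{alt2}
\end{align}

\textit{Step 1: a fixed initial state $a\in\cG$.} Write $\sigma_t=\sigma_t^a$. This measure is carried by $[\ell,\infty)$. Given $T$ and $\eps$, take $\delta$ as above, and take $R'>\ell+\delta$ with $U\ge2K_1/\eps$ on $[R',\infty)$. Write $1=\chi_0+\chi_1+\chi_2$ with nonnegative Lipschitz functions such that $\chi_0$ vanishes on $[\ell+\delta,\infty)$, $\chi_1$ has compact support in $(\ell,\infty)$, and $\chi_2$ vanishes on $[0,R']$. Let $s=t+T$. By \eqref{drift} and Proposition~\ref{smooth},
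\[
\|\chi_2\sigma_s\|\le\eps\|\sigma_t\|_V,\qquad\|(\chi_1\sigma_s)P_1\|\le\eps\|\sigma_t\|+C\e^{-\lambda_1t}.
\]
Under \eqref{alt2} we have $\|\chi_0\sigma_s\|\le(\e^{-qT}+\eps)\|\sigma_t\|$. Under \eqref{alt1}, note that $\ell\le X^\ell\le X^y$, so the two solutions merge when $X^y$ hits $\ell$. Hence $\|P_1(y,\cdot)-P_1(\ell,\cdot)\|\le2\eps$ on $[\ell,\ell+\delta]$. Then \eqref{weak2} gives
\[
\|(\chi_0\sigma_s)P_1\|\le2\eps\|\sigma_s\|+|\sigma_s(\chi_0)|\le2\eps\|\sigma_t\|+C\e^{-\lambda_1t}.
\]
In both cases,
\begin{equation}\label{DF}
\|\sigma_{t+T+1}\|\le(\e^{-qT}+4\eps)\|\sigma_t\|_V+C\e^{-\lambda_1t}.
\end{equation}
Since $q>\lambda$, we can choose $T$ and then $\eps$ so that $C_*\e^{\lambda(T+1)}(\e^{-qT}+4\eps)\le1/2$. Let $m_N=\sup_{t\le N}\e^{\lambda t}\|\sigma_t\|$. By \eqref{weight} and \eqref{DF}, $m_N\le C+m_N/2$ with $C$ independent of $N$. Thus
\begin{equation}\label{goodrate}
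\|\sigma_t^a\|\le C_a\e^{-\lambda t},\qquad a\in\cG.
\end{equation}

\textit{Step 2: large initial states.} Choose $R\in\cG$ so large that $R>\ell$ and $K_1\le\frac12\e^{-\lambda s_0}U$ on $[R,\infty)$. Then $P_{s_0}U\le\e^{-\lambda s_0}U$ on $[R,\infty)$. Let $x\ge R$, and let $S$ be the first multiple of $s_0$ at which $X\le R$. Optional stopping gives $\E_x\e^{\lambda S}\le U(x)$. As there are no negative jumps, $\tau_R\le S$. The strong Markov property and \eqref{goodrate} give
\[
\|\sigma_t^x\|\le\E_x\big[\|\sigma^R_{t-\tau_R}\|;\tau_R\le t\big]+2\P_x(\tau_R>t)\le C\e^{-\lambda t}\E_x\e^{\lambda\tau_R}.
\]
This proves \eqref{goal} for $x\ge R$.

\textit{Step 3: initial states in $[\ell,R]$.} Put $n(t)=\sup_{\ell\le x\le R}\|\sigma_t^x\|$. By Step~2,
\begin{equation}\label{nt}
\|\sigma_t^y\|\le n(t)+CU(y)\e^{-\lambda t},\qquad y\ge\ell.
\end{equation}
Choose new $T$ and $\eps$ with $\e^{-qT}+3\eps\le\frac12\e^{-\lambda(T+1)}$, and take $\delta$ as in the alternative. Take $R'>\ell+\delta$ with $\P_R(X_T>R')\le\eps$. By Lemma~\ref{down}(i) and the density of $\cG$, there is a finite set $\cG_0\subset\cG$, containing $\ell$, whose hitting time $S$ satisfies $\P_y(S>1)\le\eps$ for $y\in[\ell+\delta,R']$. The Markov property at time $T$, together with \eqref{alt1} or \eqref{alt2}, gives
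\[
\P_x(S>T+1)\le\e^{-qT}+3\eps,\qquad\ell\le x\le R.
\]
For such $x$, the strong Markov property, \eqref{goodrate} and \eqref{nt} now yield
\begin{align*}
\|\sigma^x_{t+T+1}\|&\le\max_{a\in\cG_0}\|\sigma_t^a\|+\E_x\big[\|\sigma_t^{X_{T+1}}\|;S>T+1\big]\\
&\le\tfrac12\e^{-\lambda(T+1)}n(t)+C\e^{-\lambda t}.
\end{align*}
Iteration gives $n(t)\le C\e^{-\lambda t}$. So \eqref{goal} holds for all $x\ge\ell$.

\textit{Step 4: initial states below $\ell$.} Suppose that $\ell>0$, and let $p(t)=\P_0(X_t<\ell)$. By Proposition~\ref{bottom}(ii), we can choose $T$ and then $y<\ell$ such that $\P_y(X_T<\ell)\le\frac12\e^{-\lambda_1T}$. Apply \eqref{weak2} to a nonnegative Lipschitz function equal to $1$ on $[0,y]$ and to $0$ on $[\ell,\infty)$. This gives $\P_0(X_t\le y)\le C\e^{-\lambda_1t}$. By comparison and the invariance of $[\ell,\infty)$,
\[
p(t+T)\le C\e^{-\lambda_1t}+\tfrac12\e^{-\lambda_1T}p(t).
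\]
Hence $p(t)\le C\e^{-\lambda_1t}$. For $x<\ell$, let $S$ be the first integer time at which $X\ge\ell$. Then $\E_x[U(X_k);S=k]\le Cp(k-1)$, and so
\[
\|\sigma_t^x\|\le C\sum_{1\le k\le t}p(k-1)\e^{-\lambda(t-k)}+2p(\lfloor t\rfloor)\le C\e^{-\lambda t}.
\]
This completes the proof of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Proposition~\ref{lower} and the triangle inequality give $\lambda_V\ge\Lambda\wedge q\wedge\kappa_V$.

Conversely, suppose that \eqref{erg} holds with some $\lambda>0$. Taking $y=0$ gives
\[
P_tV(x)\le P_tV(0)+K\e^{-\lambda t}[2+V(0)+V(x)],
\]
so $\lambda\le\kappa_V$ by \eqref{mom}. Proposition~\ref{bottom}(iii) gives $\lambda\le q$. Integrating \eqref{erg} against $\pi(\d y)$ and applying Proposition~\ref{var} gives $\lambda\le\Lambda$. This proves the formula. The last assertion follows from Proposition~\ref{lower} and Lemma~\ref{weak}.
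\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Suppose that $\lambda_V>0$ and (a) fails. If $\Phi\equiv0$, then zero is a trap. Since $[\ell,\infty)$ is invariant, we must have $\ell=0$, and so $q_0=0$. If $\Phi\not\equiv0$, then the process is deterministic and $D(0)=\beta>0$. In this case $\ell>0$ and $q_0=0$. Moreover $D>0$ on $[0,\ell)$, since a zero of $D$ there would be a second trap. In both cases $q\ge\lambda_V>0$ forces Condition~\ref{hit}. So (b) holds.

Conversely, suppose that (a) or (b) holds. Then $q>0$ by its definition, and $\kappa_V\ge C_1$. It remains to prove that $\Lambda>0$. We claim that for every $R>\ell$ there is $a\ge0$ such that
\begin{equation}\label{swap}
\P_R(X_t\le a)\,\P_0(X_t\ge a)>0\qquad\text{for all large }t.
\end{equation}

Assume (a). By \eqref{mom}, if $a$ is large then the first factor is at least $1/2$ for all $t$. The second factor is nondecreasing in $t$. So it suffices to show that the supremum $r$ of the supports of the laws $P_t(0,\cdot)$ is infinite. Since $\Phi\not\equiv0$, we have $r>0$. Suppose that $r<\infty$. By right-continuity, $X^0$ never exceeds $r$, and it spends positive expected time in $(r-z,r]$ for each $z\in(0,r)$. If $\mu+\nu\ne0$, choose such a $z$ with $(\mu+\nu)(z,\infty)>0$. Then $X^0$ jumps over $r$ with positive probability. If $\mu+\nu=0$, then $X^0$ is a nondegenerate diffusion on $(0,\infty)$ and again crosses $r$ with positive probability. This contradiction proves \eqref{swap} under (a).

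Assume (b) but not (a). If $\Phi\equiv0$, then (b) forces $\ell=0$. This state is a trap, and it is reached from $R$ with positive probability by Lemmas~\ref{down} and~\ref{acc}. If $\Phi\not\equiv0$, the process is deterministic and reaches the trap $\ell$ in finite time from both $0$ and $R$. So \eqref{swap} holds with $a=\ell$.

Put $B=C_0/C_1$ and $V_2(x,y)=V(x)+V(y)$. Choose $R>\ell$ with $\{V_2\le8B\}\subset[0,R]^2$. Choose $t_0$ so that $\e^{-C_1t_0}\le1/2$ and the product in \eqref{swap} has a value $p>0$ at $t_0$. Run two independent copies $(X,Y)$ from $(x,y)$, and let $S$ be the first $n\ge1$ with $X_{nt_0}\le Y_{nt_0}$. By comparison, $\P(S=1)\ge p$ when $V_2(x,y)\le8B$. Let $F=1+pV_2/(4B)$. By \eqref{mom},
\[
\E[F(X_{t_0},Y_{t_0});S>1]\le1-p\I_{\{V_2(x,y)\le8B\}}+\frac p2+\frac p{8B}V_2(x,y)\le\varrho F(x,y),
\]
where $\varrho=(1-p/2)\vee\frac{2+3p}{2+4p}<1$. Hence $\P(S>n)\le\varrho^nF(x,y)$.

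Let $x\ge y$ and $t\ge nt_0$. On $\{S\le n\}$, the conditional expectation of $f_0(X_t)-f_0(Y_t)$ given the past at time $St_0$ is nonpositive. Therefore
\[
0\le P_tf_0(x)-P_tf_0(y)\le\varrho^nF(x,y).
\]
By symmetry, $|P_tf_0(x)-P_tf_0(y)|\le\varrho^nF(x,y)$ for all $x,y$. Integrating against $\pi(\d y)$ and applying Proposition~\ref{var}, we get $\Lambda\ge t_0^{-1}\log(1/\varrho)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
By Proposition~\ref{var}, the left side of \eqref{tv} is at most $\Lambda$. So we may assume $\Lambda>0$. For any $C_1\in(0,\Lambda)$, Proposition~\ref{mkV} provides a function $V$ satisfying Condition~\ref{lyap}. In particular $\ell<\infty$, and Proposition~\ref{bottom}(iii) shows that the left side of \eqref{tv} is at most $q$. By Theorem~\ref{rate} it is at least $\lambda_V\ge C_1\wedge q$. Letting $C_1\uparrow\Lambda$ completes the proof.
\end{proof}

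\end{document}
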